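\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dd}{{\rm d}}
\newcommand{\e}[1]{\,{\rm e}^{#1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\caE}{{\mathcal E}}
\newcommand{\caI}{{\mathcal I}}
\newcommand{\caK}{{\mathcal K}}
\newcommand{\caT}{{\mathcal T}}
\newcommand{\frq}{{\mathfrak q}}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\Av}[1]{\Bigl\langle #1 \Bigr\rangle}

\begin{document}

\title[Universal bounds on critical temperatures]{Universal bounds on superconducting and superfluid critical temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{quote}
{\small
{\bf Abstract.}
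Off-diagonal correlations are shown to decay exponentially at temperatures above the scale of the kinetic energy. The interactions may have any strength and any range, and the dimension and the statistics are arbitrary. For electrons on a cubic lattice, the superconducting critical temperature is at most $\sqrt2$ times the bandwidth. For continuous systems we give a criterion that involves only the positions of the particles. It is verified for matter made of electrons and nuclei with Coulomb forces: at bounded chemical potentials, nuclei of mass $m$ have no superfluid order at temperatures between $C/m$ and $c/\log m$.

\vspace{1mm}
\noindent
{\footnotesize {\it Math.\ Subj.\ Class.:} 82B10, 82B26, 82D50, 82D55.}
}
\end{quote}

\section{Introduction}

Bose--Einstein condensation and superconductivity are both described by off-diagonal long-range order \cite{Yang}. In three dimensions, the usual way to rule out this order is a cluster expansion. It was carried out for quantum gases by Ginibre \cite{Gin}, and Ueltschi \cite{U2} gave a short criterion that covers both continuous and discrete systems. For lattice electrons, there are results for small hopping and on-site interactions \cite{U1}, and for weak interactions \cite{Kas}. A convergent expansion excludes all phase transitions together. It therefore needs a condition on the interactions, and it does not reach a general liquid, crystal, or magnet. Coulomb forces are a further obstacle, see \cite{BM}. Much finer bounds exist for dilute bosons with repulsive interactions \cite{SU,NNSS}, where the path integral is positive.

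One expects that the kinetic energy alone limits the critical temperature. In one and two dimensions, Koma and Tasaki \cite{KT} proved the decay of pair correlations for arbitrary density interactions, by the method of McBryan and Spencer \cite{MS}. That method gives no decay in three dimensions. Hazra, Verma and Randeria \cite{HVR} bounded the Kosterlitz--Thouless temperature independently of the pairing mechanism, using the Nelson--Kosterlitz relation. They left open the problem of a rigorous bound in three dimensions.

This paper proves such bounds in every dimension. On the lattice, Theorems \ref{thmlattice} and \ref{thmflux} exclude off-diagonal order and superfluid stiffness at temperatures above a fixed multiple of the hopping amplitude. The interaction is only assumed to be gauge invariant, as in \cite{HVR}. Theorem \ref{thmcont} is the counterpart for continuous systems. Theorem \ref{thmmatter} applies it to electrons and nuclei, in a regime that includes degenerate electrons and condensed phases. The partition function is never factorized in the proofs. We expand only the transport of particles, and we compare each term with the full Gibbs state by H\"older's inequality. This is why nothing needs to be known about that state. The constants are not optimal.

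Lattice systems are treated in Section \ref{seclattice} and continuous systems in Section \ref{seccont}. Section \ref{secill} contains the applications.

\section{Lattice systems}
\label{seclattice}

Throughout the paper $\hbar=k_{\rm B}=1$, the temperature is $T=1/\beta$, and
$$
Z=\Tr\e{-\beta H},\qquad \av{O}=Z^{-1}\Tr O\e{-\beta H}.
$$

Let $\Lambda$ be a finite metric space. Let $(n_x)_{x\in\Lambda}$ be commuting self-adjoint operators with integer spectrum, and set $G_\theta=\exp({\rm i}\sum_x\theta_xn_x)$. A bounded operator $O$ has {\it charge} $\sigma\in\bbZ^\Lambda$ if $G_\theta OG_\theta^*=\e{{\rm i}\theta\cdot\sigma}O$ for all $\theta$. We only consider charges with $\sum_x\sigma_x=0$. The cost of transporting $\sigma$ is
$$
\|\sigma\|=\min\Bigl\{\sum_j\dist(x_j,y_j):\ \sigma=\sum_j(\delta_{x_j}-\delta_{y_j})\Bigr\}.
$$
The Hamiltonian is
\begin{equation}
\label{defHlat}
H=H_0+\sum_{q\neq0}J_q .
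\end{equation}
The interaction $H_0$ is any self-adjoint operator that commutes with all $G_\theta$ and satisfies $\Tr\e{-\beta H_0}<\infty$. The hopping terms $J_q$ are finitely many bounded operators, $J_q$ has charge $q$, and $J_{-q}=J_q^*$.

\begin{theorem}[Decay of charged correlations]\hfill
\label{thmlattice}

\noindent
Assume that there exists $m>0$ such that for all $x\in\Lambda$,
\begin{equation}
\label{critlat}
\beta\sum_q|q_x|\,\|J_q\|\e{m\|q\|}\leq1 .
\end{equation}
Then every operator $O$ of charge $\sigma$ satisfies
$$
|\av O|\leq\|O\|\e{-m\|\sigma\|}.
$$
\end{theorem}

The proof iterates a local Ward identity. Such identities were used for ferromagnets in \cite{DLP,AS}. Here no correlation inequality is available, and we close the iteration by considering correlations at arbitrarily many imaginary times.

\begin{proof}
Let $O_1,\dots,O_n$ be operators with definite charges, and let $s_j\geq0$ with $\sum_js_j=\beta$. We set
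$$
\Gamma=Z^{-1}\Tr O_1\e{-s_1H}\cdots O_n\e{-s_nH}.
$$
H\"older's inequality for Schatten norms, with exponents $\beta/s_j$, gives $|\Gamma|\leq\prod_j\|O_j\|$. Let $b(\sigma)$ be the supremum of $|\Gamma|$ over all $n$, all $s_j$, and all $O_j$ of norm at most 1 whose charges add up to $\sigma$. Then $b(\sigma)\leq1$.

Fix $x$ and conjugate every factor by $\e{{\rm i}\theta n_x}$. This gives
$$
\Gamma=\e{{\rm i}\theta\sigma_x}Z^{-1}\Tr O_1\e{-s_1H_\theta}\cdots O_n\e{-s_nH_\theta},\qquad H_\theta=H_0+\sum_q\e{{\rm i}\theta q_x}J_q .
$$
We differentiate at $\theta=0$ with Duhamel's formula, and we obtain
$$
\sigma_x\Gamma=\sum_qq_x\sum_{j=1}^n\int_0^{s_j}\dd s\;Z^{-1}\Tr O_1\e{-s_1H}\cdots O_j\e{-sH}J_q\e{-(s_j-s)H}\cdots O_n\e{-s_nH}.
$$
The integrand is a correlation of the same type, with total charge $\sigma+q$. Hence
\begin{equation}
\label{ward}
|\sigma_x|\,b(\sigma)\leq\beta\sum_q|q_x|\,\|J_q\|\,b(\sigma+q).
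\end{equation}
Let $r=\max_x\beta\sum_q|q_x|\|J_q\|$. We have $r<1$ by \eqref{critlat}. We claim that
$$
b(\sigma)\leq\e{-m\|\sigma\|}+r^k
$$
for all $\sigma$ and all $k\geq0$. This is clear if $k=0$ or $\sigma=0$. If $\sigma\neq0$, choose $x$ with $|\sigma_x|\geq1$. Since $\|\sigma+q\|\geq\|\sigma\|-\|q\|$, inequalities \eqref{ward} and \eqref{critlat} lead from $k$ to $k+1$. The theorem follows as $k\to\infty$.
\end{proof}

We next consider the response to a flux. Let $\Lambda=(\bbZ/L\bbZ)^d$ with $L\geq3$, and let $\bbE$ be its set of edges, oriented in the positive directions. For $e=(x,y)\in\bbE$, let $J_e$ have charge $\delta_x-\delta_y$ and $\|J_e\|\leq t$. Let $Z(\theta)$ be the partition function of
$$
H_0+\sum_{e\in\bbE}\bigl(\e{{\rm i}\theta_e}J_e+\e{-{\rm i}\theta_e}J_e^*\bigr),
$$
where $\theta_e=\theta$ if $e$ crosses a given coordinate hyperplane, and $\theta_e=0$ otherwise. A nonzero superfluid stiffness means that $\log Z(0)/Z(\theta)$ is of order $\theta^2L^{d-2}$.

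\begin{theorem}[Absence of stiffness]\hfill
\label{thmflux}

\noindent
There exists $c_d>0$, depending only on $d$, such that $\beta t\leq c_d$ implies
$$
|\log Z(\theta)-\log Z(0)|\leq\e{-L}\qquad\text{for all }\theta\in\bbR .
$$
\end{theorem}

The following inversion is used in the proof, and again in Section \ref{seccont}. Let $\pi$ be a function on the subsets of a finite set, with values in $\{0,1\}$. Then
\begin{equation}
\label{moebius}
\pi(S)=\sum_{A\subset S}c(A),\qquad c(A)=\sum_{S\subset A}(-1)^{|A\setminus S|}\pi(S),\qquad|c(A)|\leq2^{|A|}.
\end{equation}
Moreover $c(A)=0$ if some $e\in A$ satisfies $\pi(S\cup\{e\})=\pi(S)$ for all $S\subset A$. We also recall that a graph of degree at most $D$ has at most $({\rm e}D)^n$ connected sets of $n$ vertices that contain a given vertex.

\begin{proof}[Proof of Theorem \ref{thmflux}]
Let $Z_S(\theta)$ be the partition function with hopping on the edges of $S\subset\bbE$ only. Define $\zeta_S$ by $Z_S=\sum_{S'\subset S}\zeta_{S'}$. Let $\pi(S)=1$ if $S$ has a connected component with at least $L$ edges, and $\pi(S)=0$ otherwise. If $\pi(S)=0$, no cycle in $S$ winds around the torus. The flux can then be removed by a gauge transformation, so $\zeta_S$ does not depend on $\theta$. It follows that $Z(\theta)-Z(0)=R(\theta)-R(0)$, with
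$$
R=\sum_S\pi(S)\zeta_S=\sum_Ac(A)\sum_{S\supset A}\zeta_S=\sum_Ac(A)\sum_{A'\subset A}(-1)^{|A'|}Z_{\bbE\setminus A'} .
$$
Only nonempty sets $A$, all of whose components have at least $L$ edges, contribute.

Multiply the hopping term of each edge $e\in A$ by a complex number $s_e$. The partition function is entire in these variables. By the Dyson series and H\"older's inequality, its modulus is at most $Z(\theta)\exp(2\beta t\sum_e|s_e-1|)$. The sum over $A'$ is its mixed difference between $s_e=1$ and $s_e=0$. Cauchy's estimate on the circles $|s_e-1|=r=1/(2\beta t)$ bounds this difference by $Z(\theta)\varepsilon^{|A|}$, where $\varepsilon={\rm e}/(r-1)$. Therefore
$$
\frac{|R(\theta)|}{Z(\theta)}\leq\exp\Bigl\{dL^d\sum_{n\geq L}(8{\rm e}d\varepsilon)^n\Bigr\}-1\leq\tfrac14\e{-L}
$$
if $c_d$ is small. Then $|Z(\theta)-Z(0)|\leq\frac14\e{-L}(Z(\theta)+Z(0))$, which implies the claim.
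\end{proof}

\section{Continuous systems}
\label{seccont}

We consider several species of bosons or fermions, with finitely many spin states, in a bounded open set $\Lambda\subset\bbR^d$. The Hilbert space is a direct sum of sectors with fixed numbers of particles. There may be a single sector, so the canonical ensemble is included. In each sector,
\begin{equation}
\label{defHcont}
H=-\sum_i\frac{\Delta_i}{2m_i}+V(x_1,\dots,x_N)
\end{equation}
with Dirichlet boundary conditions. The real function $V$ is symmetric in identical particles and it includes the chemical potentials. We assume that $V_+$ is locally integrable, that $V_-$ is in the Kato class, and that $Z<\infty$. Otherwise $V$ is arbitrary.

One species is {\it marked}. Its mass is $m$ and its thermal wavelength is $\lambda=\sqrt{\beta/m}$. The other species may be much lighter. We divide $\bbR^d$ into closed cubic {\it cells} of side $\lambda$, and two cells are adjacent if they touch. Let $N_z$ be the number of marked particles in the cell $z$. Let $o_z=1$ if a marked particle lies at distance less than $\lambda$ from $z$, and $o_z=0$ otherwise. For a finite set $A$ of cells we write $N_A=\sum_{z\in A}N_z$, and
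$$
Z_A=\Tr\exp\Bigl\{-\beta H+K\sum_{z\in A}o_z\Bigr\},
$$
where $K$ is the constant of the next theorem.

Let $B,B'$ be disjoint finite sets of cells, with $B$ connected. A bounded operator $O$ {\it transfers particles between $B$ and $B'$} if it commutes with $N_z$ for all $z\notin B\cup B'$, and if it changes $N_B$ by a fixed integer $k\neq0$. An example is the operator that annihilates a pair of marked fermions in $B'$ and creates a pair in $B$. It may act in any way on the other species. We let $\dist(B,B')$ be the $\ell^\infty$ distance between the two regions.

\begin{theorem}[Decay of off-diagonal correlations]\hfill
\label{thmcont}

\noindent
There exist constants $K$ and $C$, depending only on $d$, with the following property. Assume that for some $M$,
\begin{equation}
\label{critcont}
Z_A\leq M\e{|A|}Z\qquad\text{for all connected sets $A$ of cells.}
\end{equation}
Then every operator $O$ that transfers particles between $B$ and $B'$ satisfies
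$$
|\av O|\leq M\,C^{|B|}\,\|O\|\e{-\dist(B,B')/\lambda}.
$$
\end{theorem}

By the Golden--Thompson inequality, \eqref{critcont} follows from
\begin{equation}
\label{critdiag}
\Av{\exp\Bigl\{K\sum_{z\in A}o_z\Bigr\}}\leq M\e{|A|},
\end{equation}
which is a condition on the distribution of positions.

The proof starts from Feynman's picture \cite{Fey}: a transfer requires a chain of world lines that joins $B$ and $B'$. The measure on world lines has signs, so we cannot argue that chains are improbable. We replace the event that a cell is visited by a superposition of exponentials, whose insertion can be estimated in trace norm. The proof is not needed in order to read Section \ref{secill}.

We rescale so that $\beta=m=\lambda=1$. Let $\Phi$ be a bounded functional of the path $\omega:[0,1]\to\Lambda^N$, symmetric in identical particles. Let $\caT[\Phi]$ be the operator obtained by inserting $\Phi$ in the Feynman--Kac formula,
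$$
(\caT[\Phi]\Psi)(X)={\rm E}_X\Bigl[\e{-\int_0^1V(\omega(\tau))\dd\tau}\,\Phi(\omega)\,\Psi(\omega(1))\Bigr].
$$
The paths are killed at the boundary. This operator is bounded in each sector, and $\caT[1]=\e{-H}$. Below, $\nabla$ is the gradient with respect to all particles.

The first lemma is a trace norm version of the exponential conjugation used in \cite{Dav,KT}.

\begin{lemma}
\label{lemtrace}
Let $0=\tau_0<\dots<\tau_n=1$ and $s_j=\tau_j-\tau_{j-1}$. Let $U,f_1,\dots,f_n$ be bounded, complex, symmetric functions of the positions of the marked particles, with $f_j$ Lipschitz uniformly in the sector. If
$$
\Phi=\exp\Bigl\{\int_0^1U(\omega(\tau))\dd\tau+\sum_j\bigl[f_j(\omega(\tau_j))-f_j(\omega(\tau_{j-1}))\bigr]\Bigr\},
$$
then
$$
\|\caT[\Phi]\|_1\leq\prod_j\Bigl(\Tr\exp\bigl\{-H+\Re U+\tfrac12|\nabla\Re f_j|^2\bigr\}\Bigr)^{s_j}.
$$
\end{lemma}

\begin{proof}
We have $\caT[\Phi]=\prod_j\e{-f_j}\e{-s_j(H-U)}\e{f_j}$. By H\"older's inequality, it is enough to bound the Schatten norm of index $1/s$ of $S=\e{-f}\e{-s(H-U)}\e{f}$. The imaginary part of $f$ contributes unitary factors, so we may take $f$ real. Then $S=\e{-s\tilde H}$, where $\tilde H$ is given by a sectorial form whose real part is at least $H'=H-\Re U-\frac12|\nabla f|^2$.

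Let $E_1\leq E_2\leq\dots$ be the eigenvalues of $H'$. On antisymmetric tensors of rank $k$, the generator of $S^{\otimes k}$ has real part at least $E_1+\dots+E_k$. The product of the $k$ largest singular values of $S$ is therefore at most $\e{-s(E_1+\dots+E_k)}$, for every $k$. By Weyl's majorization inequality \cite[Chapter 1]{Sim}, this implies $\Tr|S|^{1/s}\leq\Tr\e{-H'}$.
\end{proof}

A cell is {\it visited} if it meets the path of a marked particle.

\begin{lemma}
\label{lemsmall}
For every $\varepsilon>0$ there exist $K=K(\varepsilon,d)$ and functionals $0\leq F_z\leq1$, such that $F_z=1$ whenever $z$ is visited, and such that for all finite $A$,
$$
\Bigl\|\caT\Bigl[\prod_{z\in A}F_z\Bigr]\Bigr\|_1\leq\varepsilon^{|A|}Z_A .
$$
\end{lemma}

\begin{proof}
Let $u_z=(1-d_z)_+$, where $d_z$ is the distance from $z$ to the nearest marked particle. Then $u_z\leq o_z$ and $|\nabla u_z|^2\leq o_z$. A particle is at distance less than 1 from at most $3^d$ cells. Hence, for real numbers $a_z$,
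\begin{equation}
\label{gradient}
\Bigl|\nabla\sum_za_zu_z\Bigr|^2\leq3^d\sum_za_z^2o_z .
\end{equation}

We attach a test to each dyadic interval $I\subset[0,1]$. Its level $k=k(I)$ is defined by $|I|=2^{-k}$. For $k=0$ we set
$$
L_{z,I}=\int_0^1u_z(\omega(\tau))\dd\tau,\qquad\delta_0=\tfrac12 .
$$
For $I=[\tau,\tau']$ of level $k\geq1$ we set
$$
L_{z,I}=u_z(\omega(\tau'))-u_z(\omega(\tau)),\qquad\delta_k=\frac1{8k^2}.
$$
Let $h(v)=\min\{1,(2|v|-1)_+\}$, and define
$$
F_z=1-\prod_I\bigl[1-h(L_{z,I}/\delta_{k(I)})\bigr].
$$
Suppose that $z$ is visited, so that $u_z$ reaches the value 1. If $|L_{z,I}|<\delta_k$ at all levels $k\geq1$, the oscillation of $u_z$ along the path is at most $2\sum_{k\geq1}\delta_k<\frac12$, and its time average exceeds $\delta_0$. In every case one of the factors vanishes, and $F_z=1$.

For $t\geq1$, the function $1_{v>0}h(v)\e{-tv}$ has $H^1$ norm at most $C\e{-t/3}$. The same bound holds for the $L^1$ norm of its Fourier transform. Treating $v<0$ likewise, we get
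\begin{equation}
\label{laplace}
h(v)=\int\e{\xi v}\nu_t(\dd\xi),\qquad\|\nu_t\|\leq C\e{-t/3},
\end{equation}
with a complex measure $\nu_t$ on the lines $\Re\xi=\pm t$. At level $k$ we use this formula with $t_k=(k+1)t$, where $t$ will be chosen large.

Restrict for the moment the product in $F_z$ to finitely many levels. We expand $\prod_{z\in A}F_z$ as a signed sum over nonempty sets $\caI_z$ of intervals, one for each $z\in A$, and we insert \eqref{laplace}. Each term is an integral of functionals of the form considered in Lemma \ref{lemtrace}. They satisfy $\Re U\leq2t\sum_{z\in A}o_z$. At time $\tau$ we have $\Re f=\sum_{z\in A}a_z(\tau)u_z$, where
$$
|a_z(\tau)|\leq\sum_{I\in\caI_z:\ I\ni\tau,\ k(I)\geq1}\alpha_{k(I)},\qquad\alpha_k=t_k/\delta_k .
$$
Choose $k_0$ such that $2k^2\alpha_k^22^{-k}\leq3^{-d}$ for all $k>k_0$. The levels $k\leq k_0$ contribute at most $\alpha=\sum_{k=1}^{k_0}\alpha_k$ to this sum. Let $a_z'(\tau)$ be the contribution of the other levels. By the Cauchy--Schwarz inequality with weights $k^{-2}$,
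$$
\int_0^1a_z'(\tau)^2\dd\tau\leq2\sum_{I\in\caI_z:\ k=k(I)>k_0}k^2\alpha_k^22^{-k}\leq3^{-d}|\caI_z| .
$$
Set $K=2t+3^d\alpha^2$. Inequality \eqref{gradient} gives
$$
\Re U+\tfrac12|\nabla\Re f|^2\leq K\sum_{z\in A}o_z+3^d\sum_{z\in A}a_z'(\tau)^2 .
$$
Lemma \ref{lemtrace} then bounds the trace norm by $Z_A\exp\sum_z|\caI_z|$. Integrating and summing over the sets $\caI_z$, we obtain the bound
$$
Z_A\Bigl[\prod_{k\geq0}\bigl(1+C\e{1-(k+1)t/3}\bigr)^{2^k}-1\Bigr]^{|A|}.
$$
The bracket is less than $\varepsilon$ if $t$ is large.

Finally we let the number of levels tend to infinity. The operators converge weakly in each sector by dominated convergence, and the trace norm is lower semicontinuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcont}]
We only need the finitely many cells that meet $\overline\Lambda$ or belong to $B\cup B'$. Let $\pi(S)=1$ if a connected component of $S$ contains a cell of $B$ and a cell of $B'$, and $\pi(S)=0$ otherwise. With the coefficients of \eqref{moebius}, define
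$$
\Pi=\sum_Ac(A)\prod_{z\in A}F_z .
$$
This is the probability that $\pi(S)=1$ when each cell is put in $S$ independently with probability $F_z$. So $\Pi=1$ whenever visited cells connect $B$ and $B'$.

The operator $R=\caT[1-\Pi]$ is trace class by Lemma \ref{lemsmall}. We show that $\Tr OR=0$. Let $P_{\bf n}$ be the joint spectral projections of the operators $N_z$. If $P_{\bf n'}OP_{\bf n}\neq0$, then ${\bf n}$ and ${\bf n}'$ agree outside $B\cup B'$, and their sums over $B$ differ. Consider a path with initial occupation numbers ${\bf n}$ and final occupation numbers ${\bf n}'$. Let $S$ be the union of $B$ and of the components of visited cells that meet $B$. No marked particle enters or leaves $S$, so $N_S$ is conserved. This is possible only if $S$ contains a cell of $B'$, and then $\Pi=1$. Thus $P_{\bf n}RP_{\bf n'}=0$, and $\Tr OR=0$. We have obtained
$$
\Tr O\e{-H}=\sum_Ac(A)\,\Tr O\,\caT\Bigl[\prod_{z\in A}F_z\Bigr].
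$$

If $c(A)\neq0$, then $A$ is nonempty and each of its components meets both $B$ and $B'$. The set $A\cup B$ is then connected, and it has $n\geq\dist(B,B')$ cells. At most $2^{|B|}$ sets $A$ have the same union with $B$, and $Z_A\leq Z_{A\cup B}$. We choose $2\varepsilon=3^{-d}\e{-3}$. Lemma \ref{lemsmall} and \eqref{critcont} give
$$
|\av O|\leq\|O\|\sum_{n\geq\dist(B,B')}(3^d{\rm e})^n\,2^{|B|}(2\varepsilon)^{n-|B|}M\e{n}\leq2M\varepsilon^{-|B|}\|O\|\e{-\dist(B,B')}.
$$
\end{proof}

\section{Illustrations}
\label{secill}

The applications to lattice electrons and to quantum gases are immediate. For Coulomb matter, the criterion \eqref{critcont} requires an estimate that takes up most of the section.

\subsection{Lattice electrons}

Let $\Lambda\subset\bbZ^d$ with the $\ell^1$ distance, and
$$
H=H_0-t\sum_{|x-y|=1}\sum_{s=\uparrow,\downarrow}c_{xs}^*c_{ys}.
$$
The operator $H_0$ may contain attractive or repulsive density interactions of any range, spin exchange, disorder, and phonons coupled to the densities. The bandwidth is $W=4dt$.

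The operator $\sum_sc_{xs}^*c_{ys}$ is the raising operator of a representation of $su(2)$ with spin at most 1, so its norm is $\sqrt2$. If $T>\sqrt2\,W$, the criterion \eqref{critlat} holds with $\e{m}=T/(\sqrt2\,W)$. We get
$$
\bigl|\av{c_{xs}^*c_{x's'}^*c_{y'r'}c_{yr}}\bigr|\leq\Bigl(\frac{\sqrt2\,W}T\Bigr)^{2\dist(\{x,x'\},\{y,y'\})}.
$$
There is thus no pairing order of any symmetry, and
$$
T_{\rm c}\leq\sqrt2\,W
$$
for every $H_0$, every filling, and every dimension.

For several orbitals and finite range hopping matrices $t_{xy}$, the same argument gives $T_{\rm c}\leq2\max_x\sum_{y\neq x}\|t_{xy}\|_1$, where the trace norm is over orbitals and spin. For hard-core bosons it gives $T_{\rm c}\leq4dt$. These bosons are ordered at temperatures below a multiple of $t$ when $d\geq3$ and $H_0=0$ \cite{DLS}. Theorem \ref{thmlattice} is therefore optimal up to a constant.

\subsection{Quantum gases}

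Suppose that for all $n$, the probability that $n$ given cells each contain a marked particle is at most $(\rho\lambda^d)^n$. This holds if the correlation functions obey the Ruelle bound $\rho_n\leq\rho^n$. At most $3^d|A|$ cells touch $A$, and each nonempty one contributes at most $3^d$ to $\sum_{z\in A}o_z$. The left side of \eqref{critdiag} is then at most $(1+\rho\lambda^d\e{3^dK})^{3^d|A|}$. So Theorem \ref{thmcont} applies when
$$
T\geq C_d\,\rho^{2/d}/m .
$$
For fermions, the right side is a multiple of the Fermi energy at density $\rho$. One cannot replace $\rho$ by the mean density, since a potential may confine a condensate to a small fraction of the volume.

\subsection{Coulomb matter}

We use atomic units. Species $a=0$ consists of electrons, which are fermions of mass 1 and charge $-1$. Species $a=1,\dots,s$ consist of nuclei with charges $q_a\geq1$, masses $m_a\geq1$, and either statistics. The domain $\Lambda\subset\bbR^3$ is a cube of side at least 3. The grand-canonical Hamiltonian is
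$$
H=\sum_i\Bigl(-\frac{\Delta_i}{2m_i}-\mu_i\Bigr)+\sum_{i<j}\frac{q_iq_j}{|x_i-x_j|}.
$$
The partition function is finite for all chemical potentials \cite{LL,HLS}. In particular, the number of particles has finite moments. We mark the species $a=1$, so that $\lambda=(m_1T)^{-1/2}$.

\begin{theorem}[Absence of nuclear superfluidity]\hfill
\label{thmmatter}

\noindent
Let $E_*\geq1$. There exists $C$, depending only on $E_*$ and on the charges and spins of the species, with the following property. Assume that
\begin{equation}
\label{window}
|\mu_a|+T\log(2+m_a)\leq E_*\quad\text{for all }a,\qquad\text{and}\qquad T\geq C/m_1 .
\end{equation}
Then every operator $O$ that transfers nuclei of species 1 between $B$ and $B'$ satisfies
$$
|\av O|\leq C^{|B|}\,\|O\|\e{-\sqrt{m_1T}\,\dist(B,B')}.
$$
\end{theorem}

The operator $O$ may carry electrons and other nuclei along, so the theorem excludes condensates of atoms and molecules as well. The first condition in \eqref{window} keeps the energies on the atomic scale, and it does not require low density. The threshold $1/m_1$ is the order of the condensation temperature of an ideal Bose gas at atomic density. Nothing is asserted about the superconductivity of the electrons.

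If the nuclei are bosons, the operator that moves one atom is unbounded. We can restrict it to $N_{B\cup B'}\leq n$, where its norm is of order $n$. The error is of order $n^{-2/3}$ by Lemma \ref{lemlocal} below, and optimizing over $n$ gives exponential decay again.

From now on $C$ and $c$ denote positive constants with the dependence stated in the theorem. Let $A$ be any finite set of cells, and let $\av\cdot$ be the Gibbs state of
$$
H_A=H-KT\sum_{z\in A}o_z .
$$
The new term changes by at most $C$ when a particle is removed, and it does not increase when a particle is added. Let $N(y,r)$ be the total number of particles in the ball $B(y,r)$.

\begin{lemma}
\label{lemlocal}
Under the first condition in \eqref{window}, we have $\av{N(y,1)^{5/3}}\leq C$ for all $y$ and $A$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thmmatter}]
Let $A$ be connected and $\lambda\leq1$. The $\lambda$-neighborhood of $A$ can be covered by $C(1+\lambda|A|)$ unit balls. By convexity of $\log Z_A$ in $K$ and by Lemma \ref{lemlocal},
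$$
\log\frac{Z_A}Z\leq K\sum_{z\in A}\av{o_z}\leq C(1+\lambda|A|).
$$
This is \eqref{critcont} when $\lambda$ is small enough.
\end{proof}

The difficulty in Lemma \ref{lemlocal} is that distant charges might create a large electric potential. We first show, by removing particles, that the mean square potential is almost subharmonic. This bounds the local energy near its maximum. We then bound the maximum itself by adding particles.

We introduce some notation. Let $0\leq\chi\leq1$ be smooth, equal to 1 on $B(0,\frac12)$, and supported in $B(0,1)$. Let $\chi_y=\chi(\cdot-y)$. For a point $p\in\bbR^3$ we define the weights
$$
w_p(y)=\e{-|y-p|},\qquad\theta_p=\int w_p(y)\chi_y^2\,\dd y,\qquad\eta_p=\theta_p-\kappa^{-2}\Delta\theta_p .
$$
The function $\theta_p$ is comparable to $w_p$, and each of its derivatives is bounded by a multiple of $\theta_p$. The number $\kappa$ is a large absolute constant, so that $\frac12\theta_p\leq\eta_p\leq2\theta_p$. With $Y_\kappa(x)=\e{-\kappa|x|}/|x|$, we split the electric potential as
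$$
\phi(x)=\sum_j\frac{q_j}{|x-x_j|}=u(x)+\psi(x),\qquad\psi(x)=\sum_jq_jY_\kappa(x-x_j).
$$
Then $u$ is continuous and $-\Delta u=\kappa^2\psi$. Let $\phi_i=\sum_{j\neq i}q_j/|x_i-x_j|$. For an electron $i$, let $D_i$ be the distance to the nearest nucleus.

The next lemma is a weighted form of Baxter's electrostatic inequality \cite{Bax}. Weighting the energy of each particle is a device from the ionization problem \cite{Lieb}.

\begin{lemma}
\label{lemelec}
For every configuration, with $\theta=\theta_p$ and $\eta=\eta_p$,
\begin{multline*}
\sum_i\theta(x_i)q_i\phi_i\geq\frac1{16\pi}\int\theta\,(|\nabla u|^2+\psi^2)-\frac1{8\pi}\int u^2\Delta\eta\\
-C\sum_i\theta(x_i)-C\sum_{\text{\rm electrons}}\theta(x_i)\frac{1_{D_i<2}}{D_i}.
\end{multline*}
\end{lemma}

\begin{proof}
We have $\phi_i=u(x_i)-\kappa q_i+\sum_{j\neq i}q_jY_\kappa(x_i-x_j)$. For the first term, integration by parts gives
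\begin{align*}
4\pi\sum_i\theta(x_i)q_iu(x_i)&=\int\psi\,(\kappa^2-\Delta)(\theta u)\\
&=\int\eta|\nabla u|^2-\tfrac12\int u^2\Delta\eta-2\int\psi\,\nabla\theta\cdot\nabla u+\kappa^2\int\theta\psi^2 .
\end{align*}
For large $\kappa$, this is at least $\frac14\int\theta(|\nabla u|^2+\psi^2)-\frac12\int u^2\Delta\eta$.

We turn to the Yukawa terms. The kernel
$$
\tfrac12\bigl(\theta(x)+\theta(y)\bigr)Y_\kappa(x-y)-\sqrt{\theta(x)\theta(y)}\;Y_{\sqrt2\kappa}(x-y)
$$
is continuous, and its value on the diagonal is $(\sqrt2-1)\kappa\,\theta(x)$. Let us check that it is of positive type. Write $\theta=\e{2\xi}$. For a real test function $\varrho$, set $f=\sqrt\theta\,(\kappa^2-\Delta)^{-1}\varrho$. Then $\sqrt\theta\varrho=(L+R)f$, where $L=2\kappa^2-\Delta$ and
$$
Rf=-\kappa^2f+2\operatorname{div}(f\nabla\xi)-(\Delta\xi+|\nabla\xi|^2)f .
$$
We have $-(f,Rf)=\int(\kappa^2+|\nabla\xi|^2)f^2$ and $\|L^{-1/2}Rf\|\leq(\kappa/\sqrt2+C_0)\|f\|$, with $C_0$ independent of $\kappa\geq1$. The quadratic form of the kernel, divided by $4\pi$, is
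$$
(f,(L+R)f)-\|L^{-1/2}(L+R)f\|^2=-(f,Rf)-\|L^{-1/2}Rf\|^2 ,
$$
and this is nonnegative for large $\kappa$. With $e_i=q_i\sqrt{\theta(x_i)}$, it follows that
$$
\sum_{i\neq j}\theta(x_i)q_iq_jY_\kappa(x_i-x_j)\geq\sum_{i\neq j}e_ie_jY_{\sqrt2\kappa}(x_i-x_j)-C\sum_i\theta(x_i).
$$

We now use the decomposition into balls \cite{FL,HS},
$$
Y_{\sqrt2\kappa}(x-x')=\int_0^\infty\dd r\,\gamma(r)\int\dd y\;1_{B(y,r)}(x)1_{B(y,r)}(x'),\qquad0\leq\gamma(r)\leq Cr^{-5}.
$$
In any ball, $\sum_{i\neq j}e_ie_j\geq-\sum_ie_i^2$. So the radii $r>1$ contribute at least $-C\sum_i\theta(x_i)$.

Consider a ball of radius $r\leq1$. The sum is nonnegative unless the ball contains both an electron and a nucleus. In that case, let $P$ and $Q$ be the sums of $|e_i|$ over its nuclei and over its electrons, and let $\bar e=\max|e_i|$. Then
$$
\sum_{i\neq j}e_ie_j\geq(P-Q)^2-\bar e(P+Q)\geq-\tfrac14\bar e^2-2\bar eQ .
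$$
All values of $\theta$ in the ball are comparable, so this is at least $-C\sum\theta(x_i)$, the sum being over the electrons in the ball. An electron $i$ is concerned only if $r\geq D_i/2$. Since $\int_{D_i/2}^1r^{-2}\dd r\leq2/D_i$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemlocal}]
Let $\Psi_n$ and $E_n$ be the eigenvectors and eigenvalues of $H_A$, with each $\Psi_n$ in a sector. Let $\frq$ be the quadratic form of $H_A$, and let $p_n=\e{-\beta E_n}/Z_A$. We define
$$
\caK(y)=\sum_np_n\sum_{\text{electrons}}\|\nabla_i(\chi_y(x_i)\Psi_n)\|^2,\qquad\caE(y)=\caK(y)+\av{|\nabla u(y)|^2+\psi(y)^2}.
$$

\medskip\noindent
{\it Step 1. The local energy controls the number of particles.} We claim that
\begin{equation}
\label{count}
\av{N(y,1)^{5/3}}\leq C+C\int_{B(y,3)}\caE .
\end{equation}
Let $n_y$ be the number of electrons in the cube of side $\frac12$ centered at $y$, where $\chi_y=1$. By the exclusion principle, the kinetic energy of $n$ electrons in this cube is at least the sum of the $n$ lowest Neumann eigenvalues, counted with spin \cite{DL}. Hence $\av{n_y^{5/3}}\leq C+C\caK(y)$. Averaging over the center, we get the required bound for the electrons in $B(y,2)$.

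Let $0\leq\zeta\leq1$ be smooth, equal to 1 on $B(y,1)$, and supported in $B(y,2)$. The number of nuclei in $B(y,1)$ is at most the number of electrons in $B(y,2)$, plus
$$
\sum_iq_i\zeta(x_i)=\frac1{4\pi}\int(\nabla\zeta\cdot\nabla u-\psi\Delta\zeta).
$$
The second moment of this quantity is at most $C\int_{B(y,2)}\caE$. This proves \eqref{count}.

\medskip\noindent
{\it Step 2. Removing particles.} We need a form of the energy-entropy inequality \cite{BR}. Let $X$ be an operator that is bounded on each sector, and such that $X\Psi_n$ is in the form domain. For every real $\epsilon$,
\begin{equation}
\label{EE}
\sum_np_n\bigl[\frq(X\Psi_n)-E_n\|X\Psi_n\|^2\bigr]\geq-\epsilon\av{X^*X}-T\e{-\beta\epsilon}\av{XX^*}.
\end{equation}
To see this, multiply the inequality $E_l-E_n+\epsilon\geq-T\e{-\beta(E_l-E_n+\epsilon)}$ by $p_n|(\Psi_l,X\Psi_n)|^2$, and sum over $l$ and $n$.

Fix a species $a$ and a point $y$. Let $(f_k)$ be an orthonormal basis of Dirichlet eigenfunctions of $-\Delta$ in $B(y,1)$, including spin, with eigenvalues $\ell_k$. We apply \eqref{EE} to the operator $X_k$ that annihilates a particle of species $a$ in the state $\chi_yf_k$, with $\epsilon_k=\ell_k/(4m_a)+2E_*$. We have $\av{X_kX_k^*}\leq1+\av{N(y,1)}$. By \eqref{window},
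$$
\sum_kT\e{-\beta\epsilon_k}\leq CT(m_aT)^{3/2}\e{-2\beta E_*}\leq C .
$$
For $\Psi=\Psi_n$, write $\Psi^i=\chi_y(x_i)\Psi$, and let $\frq_i$ be the energy of all particles except $i$. With sums over the particles of species $a$,
\begin{gather*}
\sum_k\|X_k\Psi\|^2=\sum_i\|\Psi^i\|^2,\qquad\sum_k\ell_k\|X_k\Psi\|^2=\sum_i\|\nabla_i\Psi^i\|^2,\\
\sum_k\frq(X_k\Psi)=\sum_i\frq_i(\Psi^i).
\end{gather*}
The eigenvalue equation gives $\frq(\Psi^i)-E_n\|\Psi^i\|^2=\|\Psi\nabla\chi_y(x_i)\|^2/(2m_a)$. The difference $\frq-\frq_i$ is the form of $-\Delta_i/(2m_a)+q_i\phi_i$, up to a term bounded by $C$. So when we sum \eqref{EE} over $k$, half of the kinetic energy of the removed particle remains. We add the results for all species and drop the kinetic energy of the nuclei. This gives
\begin{equation}
\label{removal}
\tfrac14\caK(y)+\Av{\sum_i\chi_y(x_i)^2q_i\phi_i}\leq C\av{N(y,1)}+C\,1_{\dist(y,\Lambda)\leq1}.
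\end{equation}

\medskip\noindent
{\it Step 3. A maximum principle.} Let
$$
v(p)=\int\eta_p\,\av{u^2},\qquad v_*=\sup_pv(p).
$$
The function $v$ is smooth and it vanishes at infinity. We integrate \eqref{removal} against $w_p(y)$ and insert Lemma \ref{lemelec}.

The last term of that lemma is handled by the Lieb--Thirring inequality \cite{LT}, which states that $\Tr(-\Delta-U)\gamma\geq-C\int U_+^{5/2}$ for $0\leq\gamma\leq1$. We use it at fixed positions of the nuclei, for the density matrix of the electrons multiplied on both sides by $\chi_y$. Since $|x|^{-5/2}$ is locally integrable, we have for any constant $C'$
$$
C'\Av{\sum_{\text{electrons}}\chi_y(x_i)^2\frac{1_{D_i<2}}{D_i}}\leq\tfrac18\caK(y)+C\av{N(y,3)}.
$$
The remaining errors are numbers of particles. By \eqref{count}, for any $\delta>0$,
$$
\av{N(y,3)}\leq\delta\int_{B(y,6)}\caE+C_\delta\,1_{\dist(y,\Lambda)\leq3}.
$$
Taking $\delta$ small, we arrive at
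\begin{equation}
\label{subharm}
-\Delta v(p)+c\int w_p\,\caE\leq C_1b(p),\qquad b=Y_{1/2}*\chi*1_\Lambda .
\end{equation}
The functions $b$ and $\Delta b$ are bounded by absolute constants, and $\Delta b=b/4$ at distance larger than 1 from $\Lambda$.

We draw two conclusions. First, integrating \eqref{subharm} against $\chi_y$ gives $\int w_y\caE\leq C(1+v_*)$ for all $y$. By \eqref{count},
\begin{equation}
\label{nstar}
\av{N(y,1)^{5/3}}\leq C(1+v_*),\qquad n_*:=\sup_y\av{N(y,1)}\leq C(1+v_*)^{3/5}.
\end{equation}
It is thus enough to prove that $v_*\leq C$.

Second, the function $v+4C_1b$ is subharmonic at distance larger than 1 from $\Lambda$, and it vanishes at infinity. It has a global maximum at a point $p$ with $\dist(p,\Lambda)\leq1$. At this point $\Delta v(p)\leq C$, so that
\begin{equation}
\label{atmax}
\int w_p\,\caE\leq C,\qquad v_*\leq v(p)+C .
\end{equation}
Let $Q\subset\Lambda$ be a unit cube within distance $C$ of $p$, and at distance at least 1 from the boundary. The Poincar\'e inequality for the weight $w_p$ gives $\int w_pu^2\leq C\int_Qu^2+C\int w_p|\nabla u|^2$. Therefore
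\begin{equation}
\label{reduceQ}
v_*\leq C+C\int_Q\av{u^2}.
\end{equation}

\medskip\noindent
{\it Step 4. Adding particles.} Let $0<\delta\leq\frac1{20}$, $t\geq t_0=\max\{4E_*,1/\delta\}$, and $r=(\delta t)^{-1/2}\leq1$. For $x\in Q$, let $d(x)$ be the distance from $x$ to the nearest particle. With $h(\tau)=\min\{1,(\tau-1)_+\}$, we define two functions of the configuration,
$$
g_\pm=h\bigl(d(x)/r\bigr)\,h\bigl(\pm\phi(x)/t\bigr).
$$
They are Lipschitz in each sector, and
$$
\tfrac12|\nabla g_\pm|^2\leq\delta t\,1_{|\phi(x)|\geq t}+Ct^{-2}S_t(x),\qquad S_t(x)=\sum_i\max\{r,|x_i-x|\}^{-4}.
$$

Let $X_\pm$ be multiplication by $g_\pm$, followed by the creation of a particle in the Dirichlet ground state of $B(x,r)$. We create an electron for the sign $+$ and a nucleus for the sign $-$. The ball is empty where $g_\pm\neq0$, so there are no exchange terms. By Newton's theorem, the Coulomb energy of the new particle is $q\phi(x)\leq-t$. Its kinetic energy is at most $5/r^2=5\delta t$, and its chemical potential is at least $-E_*$. The left side of \eqref{EE} is therefore at most
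$$
\tfrac12\av{|\nabla g_\pm|^2}-\tfrac t2\av{g_\pm^2}.
$$
We take $\epsilon=0$, and we use $\av{X_\pm X_\pm^*}\leq\av{N(x,r)}\leq r^4\av{S_t(x)}$. Adding the two signs, we find
$$
\av{1_{|\phi(x)|\geq2t,\ d(x)\geq2r}}\leq4\delta\av{1_{|\phi(x)|\geq t}}+C_\delta t^{-3}\av{S_t(x)}.
$$
Notice that $\int_Q\av{S_t}\leq Cn_*/r\leq Cn_*\sqrt t$. We multiply by $t$, and we integrate over $t\geq t_0$ and $x\in Q$. The result is
\begin{equation}
\label{excess}
\int_Q\av{\Xi}\leq16\delta\int_Q\av{\phi^2}+C_\delta n_*,\qquad\Xi(x)=\bigl(\phi(x)^2-4t_0^2-64\delta^{-2}d(x)^{-4}\bigr)_+ .
\end{equation}

Let $N'$ be the number of particles within distance 1 of $Q$. The set $G$ of points $x\in Q$ with $d(x)\geq c(1+N')^{-1/3}$ has volume at least $\frac12$. By the Poincar\'e inequality in $Q$,
\begin{align*}
\int_Qu^2&\leq C\int_Gu^2+C\int_Q|\nabla u|^2\\
&\leq C\int_Q\Xi+C_\delta(1+N')^{4/3}+C\int_Q(\psi^2+|\nabla u|^2),
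\end{align*}
where $C$ does not depend on $\delta$. The last two terms have expectation at most $C_\delta$, by \eqref{count} and \eqref{atmax}. We insert \eqref{excess} and $\phi^2\leq2u^2+2\psi^2$. For small enough $\delta$, the term with $u^2$ is absorbed in the left side, and we get $\int_Q\av{u^2}\leq C+Cn_*$.

Together with \eqref{reduceQ} and \eqref{nstar}, this gives $v_*\leq C+C(1+v_*)^{3/5}$. Since $v_*$ is finite, we conclude that $v_*\leq C$.
\end{proof}

\end{document}
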